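\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{open}[thm]{Open problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\fin}{\hfill$\blacktriangleleft$}

\title{On the depth of depth-weighted trees with polynomial, intermediate and exponential weights}
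\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study depth-weighted trees, in which a new node attaches to a node of depth $k$ with probability proportional to $f(k)$, and determine the almost sure growth of the depth $D_n$ of the tree with $n$ nodes. When $f(k+1)/f(k)\to c>1$, we prove that $D_n/n$ converges to a constant $\nu(c)\in(0,1)$, as conjectured by Lichev, Linker, Lodewijks and Mitsche, and that $\log(1/\nu(c))\sim 1/(2\log c)$ as $c\downarrow1$. Next, we find a single asymptotic relation for the depth that covers regular weights between polynomial and exponential growth. For $f(k)=\exp(ck/\log(k+2))$ it gives $D_n=n^{2c/(2c+1)+o(1)}$, which answers a question of the same authors. Finally, for weights that vary regularly with any non-negative index, we compute the limit of $D_n/\log n$. Our upper bounds on the size of the tree adapt a first moment method that Iyer and Lodewijks developed for explosive Crump--Mode--Jagers processes. We combine it with a coupling under which the number of nodes needed to reach a given depth is super-additive.
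\end{abstract}

\tableofcontents

\section{Introduction}

If newcomers to a growing tree prefer to attach far from the root, how deep does the tree become? With no preference, a tree with $n$ nodes has depth of order $\log n$. With an overwhelming preference, it is essentially a path. The subject of this paper is the transition between these extremes.

When such a tree is embedded in continuous time, each generation reproduces faster than the one before, and the process may \emph{explode}, that is, produce infinitely many individuals in finite time. The discrete tree sees only the individuals born before the explosion. To find its depth we must therefore count these individuals, generation by generation.

\subsection{Depth-weighted trees}\label{sec:dwt}

The following model is due to Leckey, Mitsche and Wormald~\cite{LMW}.

\begin{definition}[Depth-weighted tree]
Fix a \emph{weight function} $f:\N_0\to(0,\infty)$. The tree $T_1$ consists of a root, which has depth $0$. Given $T_n$, choose one of its nodes with probability proportional to $f$ evaluated at the depth of that node, and attach a new leaf to it to form $T_{n+1}$. We write $D_n$ for the largest depth of a node of $T_n$, and $T_\infty:=\bigcup_nT_n$.
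\end{definition}

For constant $f$ this is the random recursive tree, and $D_n/\log n\to\e$ almost surely by a theorem of Pittel~\cite{Pit}. It is shown in~\cite[Theorem~2.3]{LMW} that $\E[D_n]=\Theta(\log n)$ for $f(k)=(k+1)^\alpha$ with $\alpha\ge0$, that $\E[D_n]=O((\log n)^{1/(1-b)})$ for $f(k)=\exp(k^b)$ with $b\in(0,1)$, and that $\E[D_n]=\Omega(n/\log n)$ for $f(k)=c^k$ with $c>2$.

The work closest to ours is that of Lichev, Linker, Lodewijks and Mitsche~\cite{LLLM}. They extend Pittel's limit to weights that are periodic, have a positive finite limit, or belong to a class of slowly growing functions. For bounded weights, see also Kammerer~\cite{Kam}. They also determine $n-D_n$ to first order for super-exponential weights. If $f(k+1)/f(k)\to c$, they prove that $D_n=o(n)$ when $c=1$, and that $D_n\ge\gamma n$ with high probability, for some $\gamma=\gamma(f)>0$, when $c>1$. They leave two problems open.
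\begin{enumerate}
\item \cite[Conjecture~1.11]{LLLM}: if $f(k+1)/f(k)\to c>1$, then $D_n/n$ converges almost surely to a constant in $(0,1)$ that depends only on $c$.
\item \cite[Question~1.10]{LLLM}: if $f(k)=\exp(ck/\log(k+2))$ with $c>0$, is there $\beta(c)\in(0,1)$ such that $D_n=n^{\beta(c)+o(1)}$ with high probability?
\end{enumerate}

\subsection{Overview of our contribution and structure}

We settle both problems. Theorem~\ref{thm:exp} proves the conjecture and describes the limiting constant as $c\downarrow1$. Theorem~\ref{thm:inter} treats regular weights that are super-polynomial and sub-exponential. It answers the question, with $\beta(c)=2c/(2c+1)$, and shows that the bound of~\cite{LMW} for $f(k)=\exp(k^b)$ has the correct order. Theorem~\ref{thm:rv} gives a strong law with an explicit constant for polynomial weights, where, to our knowledge, only the order of magnitude was known.

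\subsubsection{Structure of the paper}

Section~\ref{sec:prelim} sets up the continuous-time embedding. Section~\ref{sec:results} contains the three theorems and a discussion of the methods. In Section~\ref{sec:examples} we specialise to concrete weights and pose an open problem. The theorems are proved in Section~\ref{sec:proofs}, and the examples are verified in Section~\ref{sec:exproofs}.

\subsection{Notation and preliminaries}\label{sec:prelim}

Let $\cU_\infty:=\bigcup_{m\ge0}\N^m$ be the Ulam--Harris tree, with root $\varnothing$. We write $|v|$ for the generation of $v\in\cU_\infty$ and $v_{|j}$ for its ancestor in generation $j\le|v|$. Independently for each $u\in\cU_\infty$, let $\xi(u1)<\xi(u2)<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$. Set
\[
S(v):=\sum_{j=0}^{|v|-1}\xi(v_{|j+1}),\qquad \cB(v):=\sum_{j=0}^{|v|-1}\frac{\xi(v_{|j+1})}{f(j)} .
\]
We call $\cB(v)$ the \emph{birth time} of $v$, so that a node in generation $j$ has children at rate $f(j)$. The number $N_m(t)$ of nodes of generation $m$ born by time $t$ satisfies
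\begin{equation}\label{eq:mean}
\E[N_m(t)]=\frac{t^m}{m!}\prod_{j=0}^{m-1}f(j),
\end{equation}
and in particular is finite. Define
\[
H_k:=\min_{|v|=k}\cB(v),\qquad \tau_\infty:=\lim_{k\to\infty}H_k,\qquad M_k:=\sum_{m=1}^kN_m(H_k).
\]
Following the line of first children shows that the \emph{explosion time} $\tau_\infty$ is almost surely finite if $\sum_j1/f(j)<\infty$.

By the memoryless property, adding the nodes born before $\tau_\infty$ in order of birth produces $(T_n)_{n\in\N}$; see~\cite[Section~2.2]{LLLM}. Thus $M_k$ is the number of non-root nodes at the moment depth $k$ is first reached. Hence $D_n\to\infty$, and
\begin{equation}\label{eq:invert}
M_{D_n}<n\le M_{D_n+1}.
\end{equation}
It therefore suffices to study $M_k$.

We use the following facts about a function $f:\N_0\to(0,\infty)$ that is regularly varying with index $\alpha$; see~\cite[Section~1.5]{BGT}.
\begin{enumerate}
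\item[(R1)] $f(\lfloor xk\rfloor)/f(k)\to x^\alpha$, uniformly for $x$ in compact subsets of $(0,\infty)$.
\item[(R2)] For every $\eps>0$ there is $C$ such that $C^{-1}(m/j)^{\alpha-\eps}\le f(m)/f(j)\le C(m/j)^{\alpha+\eps}$ whenever $1\le j\le m$.
\item[(R3)] If $\alpha>0$, then $\max_{j\le k}f(j)\sim f(k)$. If $\alpha=0$, then $\sum_{j<k}1/f(j)\sim k/f(k)$.
\end{enumerate}
Here and below, $a\sim b$ means that $a/b\to1$.

\section{Statements of main results}\label{sec:results}

We go through the three regimes in decreasing order of growth, and then discuss the proofs in Section~\ref{sec:techniques}.

\subsection{A strong law for exponential weights}

\begin{assumption}\label{ass:exp}
There is $c\in(1,\infty)$ such that $f(k+1)/f(k)\to c$.
\end{assumption}

\begin{thm}[Exponential weights]\label{thm:exp}
There is a continuous, non-decreasing function $\nu:(1,\infty)\to(0,1)$ such that, under Assumption~\ref{ass:exp},
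\[
\lim_{n\to\infty}\frac{D_n}{n}=\nu(c)\qquad\text{almost surely.}
\]
Moreover,
\begin{equation}\label{eq:nu}
\lim_{c\downarrow1}\ (\log c)\,\log\frac1{\nu(c)}=\frac12 .
\end{equation}
\end{thm}

\noindent We prove Theorem~\ref{thm:exp} in Section~\ref{sec:expproof}.

\begin{remark}
No rate of convergence is required in Assumption~\ref{ass:exp}. The proof identifies $1/\nu(c)$ as the increasing limit, as $m\to\infty$, of the expected number of nodes of depth $m$ in $T_\infty$ for the weights $f(k)=c^k$.\fin
\end{remark}

\subsection{Weights of intermediate growth}

\begin{assumption}\label{ass:inter}
There is a non-increasing, regularly varying function $\delta:\N_0\to(0,\infty)$ such that, as $k\to\infty$,
\[
\log\frac{f(k+1)}{f(k)}\sim\delta(k),\qquad \delta(k)\to0,\qquad k\delta(k)\to\infty .
\]
\end{assumption}

\begin{thm}[Intermediate weights]\label{thm:inter}
Under Assumption~\ref{ass:inter},
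\[
\lim_{n\to\infty}\delta(D_n)\log\frac{n}{D_n}=\frac12\qquad\text{almost surely.}
\]
\end{thm}

\noindent We prove Theorem~\ref{thm:inter} in Section~\ref{sec:interproof}. The relation is solved for $D_n$ in several cases in Section~\ref{sec:examples}.

\subsection{Regularly varying weights}

Set $\kappa(0):=1/\e$, $\kappa(1):=\e^{1-\e}$, and
\[
\kappa(\alpha):=\big(\alpha-(\alpha-1)\e^{1/\alpha}\big)^{\alpha/(\alpha-1)},\qquad \alpha\in(0,\infty)\setminus\{1\}.
\]

\begin{thm}[Regularly varying weights]\label{thm:rv}
If $f$ is regularly varying with index $\alpha\ge0$, then
\[
\lim_{n\to\infty}\frac{D_n}{\log n}=\frac1{\kappa(\alpha)}\qquad\text{almost surely.}
\]
\end{thm}

\noindent We prove Theorem~\ref{thm:rv} in Section~\ref{sec:rvproof}.

\begin{remark}
The weights need not be monotone. The function $\kappa$ is continuous, so the onset of explosion at $\alpha=1$ causes no jump in the constant. Also, $\alpha\kappa(\alpha)\to1/2$ as $\alpha\to\infty$, in agreement with the formal choice $\delta(k)=\alpha/k$ in Theorem~\ref{thm:inter}.\fin
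\end{remark}

\subsection{Proof techniques and relation to existing literature}\label{sec:techniques}

For $f(j)=\e^{\delta j}$, the mean in~\eqref{eq:mean} grows super-exponentially in $m$ for every $t>0$. A plain first moment therefore says little about $T_\infty$. Iyer and Lodewijks overcame a similar obstacle when proving that certain explosive Crump--Mode--Jagers trees contain a node of infinite degree~\cite[Lemma~4.2 and Proposition~4.3]{IL}; see also~\cite{OS,Lod}. They count only the individuals that beat the explosion of all of their ancestors. They cut the ancestral line at records, and give each piece its own Chernoff parameter, matched to the time left there. These parameters increase along the line, and the resulting series is geometric.

This idea is the basis of our upper bounds on $M_k$. Every ancestor of a node imposes a deadline on its birth, and Lemma~\ref{lem:tilt} uses all the deadlines at once, with increasing Chernoff parameters. In our setting no individual explodes by itself, so the deadlines need another source. We obtain them from older nodes of the same generation whose sub-trees explode slightly faster than is typical. We cut the ancestral line at the last ancestor that has no such older rival. This leads to Proposition~\ref{prop:key} and to the constant $1/2$.

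The second ingredient is Proposition~\ref{prop:coupling}. It shows that the Cox process construction of~\cite[Section~2.2]{LLLM} is pathwise monotone, both in the ratios of consecutive weights and in the starting generation. A stochastic comparison of depths for different weights appears in~\cite[Proposition~2.7]{LMW}. The monotonicity in the starting generation is what gives us super-additivity and a stationary version of the generation sizes. To prove that $\nu$ is continuous we use generations with a single node. This is related to the regeneration method of Barlow, Pemantle and Perkins~\cite{BPP}, who proved a strong law and a central limit theorem for the height of an exponentially weighted aggregation model on a regular tree.

The remaining estimates are of a standard type for branching random walks. Lemma~\ref{lem:growth} uses embedded Galton--Watson processes in the manner of Kingman~\cite{Kin} and Biggins~\cite{Big}. The path optimisation behind Proposition~\ref{prop:lower}, including the appearance of monotone multipliers, is familiar from the time-inhomogeneous setting of Fang and Zeitouni~\cite{FZ} and Mallein~\cite{Mal}.

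\section{Examples of applications and an open problem}\label{sec:examples}

\subsection{The transition from logarithmic to linear depth}

\begin{cor}\label{cor:examples}
Let $c>0$. Each of the following holds almost surely.
\begin{center}
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Weight $f(k)$} & \textbf{Range} & \textbf{Depth}\\ \hline
$k+1$ & & $D_n\sim\e^{\e-1}\log n$\\ \hline
$(k+1)^2$ & & $D_n\sim(2-\sqrt\e)^{-2}\log n$\\ \hline
$\exp((\log(k+1))^b)$ & $b>1$ & $D_n\sim2b\,(\log n)(\log\log n)^{b-1}$\\ \hline
$\exp(k^b)$ & $0<b<1$ & $D_n\sim(2b\log n)^{1/(1-b)}$\\ \hline
$\exp(ck/(\log(k+2))^b)$ & $b>1$ & $\log D_n\sim(2c\log n)^{1/b}$\\ \hline
$\exp(ck/\log(k+2))$ & & $D_n=n^{2c/(2c+1)+o(1)}$\\ \hline
$\exp(ck/(\log(k+2))^b)$ & $0<b<1$ & $\log(n/D_n)\sim(\log n)^b/(2c)$\\ \hline
\end{tabular}
\end{center}
\end{cor}

\begin{remark}
The sixth row answers~\cite[Question~1.10]{LLLM}. For the last row with $c=1$, the bound $\log(n/D_n)=O((\log n)^b(\log\log n)^2)$ is indicated in~\cite[Remark~1.9]{LLLM}, where a phase transition at $b=1$ is suggested. The last three rows confirm this transition.\fin
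\end{remark}

\subsection{Open problem}

Our results concern the leading order only.

\begin{open}
What is the order of $\log(1/\nu(c))-1/(2\log c)$ as $c\downarrow1$? For $f(k)=(k+1)^\alpha$ with $\alpha>0$, what is the order of $D_n-(\log n)/\kappa(\alpha)$?
\end{open}

\section{Proofs of main results}\label{sec:proofs}

Sections~\ref{sec:upper} and~\ref{sec:lower} bound the size of the tree from above and below, and Section~\ref{sec:coupling} constructs the coupling. The three theorems are then proved in turn.

\subsection{Counting the nodes born before the explosion}\label{sec:upper}

Let $0\le i\le m$, and let $r_i,\dots,r_{m-1}\ge0$ be deterministic. For a node $w$ in generation $i$, denote by $y_{i,m}$ the expected number of descendants $v$ of $w$ in generation $m$ such that
\begin{equation}\label{eq:deadlines}
\cB(v)-\cB(v_{|j})\le r_j\qquad\text{for all }i\le j<m .
\end{equation}
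This condition involves only the sub-tree of $w$, and $y_{m,m}=1$.

\begin{lemma}\label{lem:tilt}
If $i<m$ and $0=\lambda_{i-1}<\lambda_i\le\dots\le\lambda_{m-1}$, then
\[
\log y_{i,m}\le\sum_{j=i}^{m-1}\log\frac{f(j)}{\lambda_j}+\sum_{j=i}^{m-1}(\lambda_j-\lambda_{j-1})r_j .
\]
\end{lemma}

\begin{proof}
Write $X_j(v):=\cB(v_{|j+1})-\cB(v_{|j})$. If $v$ satisfies~\eqref{eq:deadlines}, summation by parts gives
\[
\sum_{j=i}^{m-1}\lambda_jX_j(v)=\sum_{j=i}^{m-1}(\lambda_j-\lambda_{j-1})\big(\cB(v)-\cB(v_{|j})\big)\le\sum_{j=i}^{m-1}(\lambda_j-\lambda_{j-1})r_j=:\Lambda .
\]
Hence $y_{i,m}\le\e^\Lambda\,\E\sum_v\exp(-\sum_j\lambda_jX_j(v))$, where $v$ ranges over all descendants of $w$ in generation $m$. For any node $u$ we have $\E\sum_{a\in\N}\e^{-\lambda\xi(ua)/f(j)}=f(j)/\lambda$. By independence, the expectation above equals $\prod_jf(j)/\lambda_j$.
\end{proof}

The next lemma concerns $S$, that is, the process with constant weights.

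\begin{lemma}\label{lem:growth}
Let $1\le z<\e s$. There is $\sigma>0$ such that, for all large $L$,
\[
\P\big(\#\{v:|v|=L,\ S(v)\le sL\}<z^L\big)\le\e^{-\sigma L}.
\]
Moreover, $S^*_L:=\min_{|v|=L}S(v)$ satisfies $\limsup_{L\to\infty}\E[S_L^*]/L\le1/\e$.
\end{lemma}

\begin{proof}
Choose $s_1<s$ and $z_1$ with $z<z_1<\e s_1$. By Stirling's formula there is $b\in\N$ with $(s_1b)^b/b!>z_1^b$. Consider the nodes in generations $0,b,2b,\dots$ along whose ancestral line $S$ increases by at most $s_1b$ in each successive block of $b$ generations. By~\eqref{eq:mean} they form a Galton--Watson process with mean larger than $z_1^b>1$. This remains true if the offspring numbers are truncated at a large constant. By the Paley--Zygmund inequality for the truncated process, the probability that the $q$th generation has at least $z_1^{bq}/2$ members is bounded away from zero, uniformly in $q$.

Write $L=1+h+bq$ with $0\le h<b$. Call a child $u$ of the root \emph{good} if $S$ increases by at most $1$ along the line of $h$ successive first children from $u$, and the Galton--Watson process started at the end of this line has at least $z_1^{bq}/2$ members in its $q$th generation. Children are good independently, with probability bounded away from zero. So the number of good children with $S(u)\le(s-s_1)L-1$ is Poisson, with mean at least $\sigma L$ for some $\sigma>0$ and all large $L$. One such child provides at least $z_1^{bq}/2\ge z^L$ of the required nodes when $L$ is large.

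For the last claim take $z=1$ and any $s>1/\e$. The first-child line bounds $S_L^*$ by a sum of $L$ unit exponential variables. The Cauchy--Schwarz inequality then gives $\E[S_L^*]\le sL+(L+1)\e^{-\sigma L/2}$.
\end{proof}

We now show that, for weights $\e^{\delta j}$, it is not too unlikely to explode a little before time $1/(\e\delta)$.

\begin{lemma}\label{lem:fast}
For every $\eta>0$ there is $\gamma\in(0,1)$ such that, for $f(j)=\e^{\delta j}$ and all sufficiently small $\delta>0$,
\[
\P\Big(\tau_\infty\le\frac{1-\gamma}{\e\delta}\Big)\ge\e^{-\eta/\delta}.
\]
\end{lemma}

\begin{proof}
Put $x:=\eta/2$, $\gamma:=(1-\e^{-x})/4$ and $\eps:=\gamma/4$. Choose $b$ with $\E[S_b^*]\le(1+\eps)b/\e$. Starting at the root, repeatedly move $b$ generations down, to the descendant with the smallest increment of $S$. This gives, for small $\delta$,
\[
\E[\tau_\infty]\le\sum_{q\ge0}\e^{-\delta bq}\,\E[S_b^*]\le\frac{1+2\eps}{\e\delta}.
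\]
By Markov's inequality, $\e\delta\tau_\infty\le1+3\eps$ with probability at least $\eps/(1+3\eps)$.

Let $L:=\lceil x/\delta\rceil$. Since $1-\e^{-1/(2\e)}>1/6$, the first $L$ values of $\xi$ on the first-child line are all at most $1/(2\e)$ with probability at least $6^{-L}$. The sub-tree at the end of these $L$ steps is an independent copy of the whole process, with times multiplied by $\e^{-\delta L}$. Thus, with probability at least $6^{-L}\eps/(1+3\eps)$,
\[
\e\delta\tau_\infty\le\frac{\delta(1-\e^{-\delta L})}{2(1-\e^{-\delta})}+(1+3\eps)\e^{-\delta L}.
\]
As $\delta\downarrow0$, the right-hand side tends to $1-2\gamma+3\eps\e^{-x}<1-\gamma$. Since $\log6<2$, the probability is at least $\e^{-\eta/\delta}$ for small $\delta$.
\end{proof}

\begin{prop}\label{prop:key}
For $f(j)=\e^{\delta j}$, let $Z_m$ be the number of nodes of $T_\infty$ in generation $m$. Then
\[
\limsup_{\delta\downarrow0}\ \delta\log\Big(\sup_{m\in\N}\E[Z_m]\Big)\le\frac12 .
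\]
\end{prop}

\begin{proof}
Fix $\eta>0$, take $\gamma$ from Lemma~\ref{lem:fast}, and let $\delta$ be small. Set
\[
r_j:=\frac{1-\gamma}{\e\delta}\,\e^{-\delta j}.
\]
Call a node $u$ \emph{fast} if its sub-tree explodes within time $r_{|u|}$ of the birth of $u$. By scaling, every node is fast with the same probability $p\ge\e^{-\eta/\delta}$. Call a node a \emph{pioneer} if no node born earlier in the same generation is fast. The root is a pioneer. If $u$ is not a pioneer, then
\begin{equation}\label{eq:rival}
\tau_\infty\le\cB(u)+r_{|u|}.
\end{equation}

List a generation in order of birth as $u^{(1)},u^{(2)},\dots$. The order is independent of the sub-trees of these nodes, so the sub-trees remain i.i.d.\ when listed in this way. The event that $u^{(q)}$ is a pioneer therefore has probability $(1-p)^{q-1}$, and is independent of the sub-tree of $u^{(q)}$ itself. Consequently, if $Y(u)\ge0$ is a given function of the sub-tree of $u$, and $u_0$ is any fixed node in generation $j$, then
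\begin{equation}\label{eq:wald}
\E\sum_{|u|=j,\ u\text{ pioneer}}Y(u)\le p^{-1}\,\E[Y(u_0)].
\end{equation}
In particular, generation $m$ contains at most $p^{-1}$ pioneers on average.

Now let $v$ be a node in generation $m$ that is born before $\tau_\infty$ and is not a pioneer. Let $u=v_{|i-1}$ be its last pioneer ancestor, where $1\le i\le m$, and let $w:=v_{|i}$. Then:
\begin{enumerate}
\item[(a)] $v$ satisfies~\eqref{eq:deadlines}, by~\eqref{eq:rival} applied to $v_{|i},\dots,v_{|m-1}$;
\item[(b)] $\cB(w)\le\cB(w')+r_i$ for every fast elder sibling $w'$ of $w$, because $\cB(w)<\tau_\infty$.
\end{enumerate}
Both conditions involve only the sub-tree of $u$. For a fixed child $w$, condition (a) involves only the sub-tree of $w$, and (b) is independent of that sub-tree. The children satisfying (b) are those up to and including the first fast child, and those born within time $r_i$ after it. Their expected number is $p^{-1}+f(i-1)r_i\le p^{-1}+\delta^{-1}$. By~\eqref{eq:wald},
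\begin{equation}\label{eq:Zbound}
\E[Z_m]\le p^{-1}+p^{-1}(p^{-1}+\delta^{-1})\sum_{i=1}^my_{i,m}.
\end{equation}

It remains to bound the sum. Let $h:=\lceil1/\delta\rceil$ and $j_0:=m-h$. For $i\le j_0$, apply Lemma~\ref{lem:tilt} with $\lambda_j:=\e f(\min\{j,j_0\})$. We have $\lambda_ir_i\le h$, and
\[
(\lambda_j-\lambda_{j-1})r_j=(1-\gamma)\frac{1-\e^{-\delta}}{\delta}\le1-\gamma\qquad\text{for }i<j\le j_0 .
\]
The later increments of $\lambda$ vanish. Since $\delta(h-1)\le1$, we also have
\[
\sum_{j=i}^{m-1}\log\frac{f(j)}{\lambda_j}=-(m-i)+\frac{\delta h(h-1)}2\le-(j_0-i)-\frac h2 .
\]
Adding these bounds gives $\log y_{i,m}\le h/2-\gamma(j_0-i)$.

For $j_0<i<m$, use the constant parameters $\lambda_j:=(m-i)/r_i$. With $x:=\delta(m-i)\in(0,1)$, Lemma~\ref{lem:tilt} gives
\[
\log y_{i,m}\le\frac1\delta\Big(\frac{x^2}2-x\log x\Big)\le\frac1{2\delta},
\]
because the expression in brackets has derivative $x-1-\log x\ge0$. Altogether,
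\[
\sum_{i=1}^my_{i,m}\le\Big(h+\frac1{1-\e^{-\gamma}}\Big)\e^{h/2}
\]
for every $m$. By~\eqref{eq:Zbound}, the upper limit in the statement is at most $1/2+2\eta$, and $\eta$ was arbitrary.
\end{proof}

\subsection{A lower bound for the size at a given depth}\label{sec:lower}

For a continuous, non-decreasing function $\varphi:[0,1]\to[1,\infty)$ with $\varphi(0)=1$, set
\[
x_\varphi:=\int_0^1\frac{\dd x}{\varphi(x)}\in(0,1],\qquad I(\varphi):=\int_0^{x_\varphi}\log\varphi(x)\,\dd x .
\]

\begin{prop}\label{prop:lower}
For every such $\varphi$ and every $\eps>0$ there are $\eta,\sigma>0$ and $L_0$ with the following property. If $L\ge L_0$ and
\begin{equation}\label{eq:profile}
\frac1{1+\eta}\le\frac{f(j)}{f(0)\varphi(j/L)}\le1+\eta\qquad\text{for all }0\le j<L,
\end{equation}
then $\P(M_L<\e^{(I(\varphi)-\eps)L})\le\e^{-\sigma L}$.
\end{prop}

\begin{proof}
Multiplying $f$ by a constant does not change $M_L$, so assume that $f(0)=1$.

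We first bound $H_L$ from below, for any $\eta>0$. We have $\E\sum_{|v|=j}\exp(-\e S(v))=\e^{-j}$. Hence, outside an event of probability at most $L\exp(-\e\eta L)$, every node with $1\le|v|\le L$ satisfies $S(v)\ge|v|/\e-\eta L$. Put $w_j:=1/\varphi(j/L)$ for $j<L$ and $w_L:=0$. This sequence is non-increasing, so outside the same event each $v$ in generation $L$ satisfies
\[
(1+\eta)\cB(v)\ge\sum_{j=1}^L(w_{j-1}-w_j)S(v_{|j})\ge\frac1\e\sum_{j=0}^{L-1}w_j-\eta L .
\]
It follows that
\begin{equation}\label{eq:Hlower}
\P\Big(H_L<\frac{x_\varphi/\e-\eta}{1+\eta}\,L\Big)\le L\exp(-\e\eta L).
\end{equation}

Next we find many nodes born before this time. Choose $x\in(0,x_\varphi)$ and $Q\in\N$ such that the numbers $z_q:=\varphi(qx/Q)$ satisfy
\[
\frac xQ\sum_{q=0}^{Q-1}\log z_q>I(\varphi)-\frac\eps2 .
\]
Then choose $\eta$ so small that $(1+\eta)^3x/\e<x_\varphi/\e-\eta$. Let $b:=\lceil xL/Q\rceil$, so that $Qb<L$ for large $L$. For $qb\le j<(q+1)b$ we have $f(j)\ge z_q/(1+\eta)$.

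Apply Lemma~\ref{lem:growth} with $z=z_q$ and $s=(1+\eta)z_q/\e$. There is $\sigma_1>0$ such that, with probability at least $1-\e^{-\sigma_1b}$, a node in generation $qb$ has at least $z_q^b$ descendants in generation $(q+1)b$ born within time $(1+\eta)^2b/\e$ of its own birth. Given any non-empty finite set of nodes in generation $qb$, determined by the birth times up to that generation, Markov's inequality shows that at least half of them have this property with probability at least $1-2\e^{-\sigma_1b}$.

We apply this successively for $q=0,\dots,Q-1$. With probability at least $1-2Q\e^{-\sigma_1b}$, we obtain at least $2^{-Q}\prod_qz_q^b$ nodes in generation $Qb$ born by time $(1+\eta)^2Qb/\e$. For large $L$, this number is at least $\e^{(I(\varphi)-\eps)L}$, and this time is smaller than the threshold in~\eqref{eq:Hlower}. A union bound completes the proof.
\end{proof}

\begin{cor}\label{cor:lower}
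For every $\eps\in(0,1/2)$ there are $A,\eta,\sigma,\delta_0>0$ with the following property. If $0<\delta<\delta_0$, $L=\lceil A/\delta\rceil$, and $|\log(f(j+1)/f(j))-\delta|\le\eta\delta$ for all $j<L$, then
\[
\P\big(M_L<\e^{(1/2-\eps)/\delta}\big)\le\e^{-\sigma L}.
\]
\end{cor}

\begin{proof}
For $\varphi(x)=\e^{Ax}$ we have $I(\varphi)=(1-\e^{-A})^2/(2A)$. Choose $A$ with $(1-\e^{-A})^2\ge1-\eps$, and apply Proposition~\ref{prop:lower} with $\eps/(2A)$ in place of $\eps$. Its hypothesis holds when our $\eta$ and $\delta_0$ are small, since $|\log(f(j)/f(0))-Aj/L|\le\eta(A+\delta)+\delta$ for $j<L$.
\end{proof}

\subsection{A monotone coupling}\label{sec:coupling}

We use the construction of the generation sizes from~\cite[Section~2.2]{LLLM}, allowing any starting generation. Let $(\Pi_j)_{j\in\Z}$ be independent unit rate Poisson counting processes, and let $E_j$ be the first point of $\Pi_j$. Given $i\in\Z$ and weights $(f(j))_{j\ge i}$, the \emph{system started at $i$} is defined by $N_i\equiv1$ and
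\begin{equation}\label{eq:cox}
A_{j+1}(t):=f(j)\int_0^tN_j(s)\,\dd s,\qquad N_{j+1}(t):=\Pi_{j+1}(A_{j+1}(t)),\qquad j\ge i,\ t\ge0 .
\end{equation}
By superposition of Poisson processes, $(N_{i+m})_{m\ge0}$ has the law of the generation sizes of Section~\ref{sec:prelim} for the weights $f(i+\cdot)$. In each system we set $H_k:=\inf\{t:N_k(t)\ge1\}$ and $\tau_\infty:=\lim_kH_k$. Since $N_j\ge1$ after time $H_j$,
\begin{equation}\label{eq:gaps}
0<H_{j+1}-H_j\le E_{j+1}/f(j).
\end{equation}
For $i<j\le k$, let $Z_{i,j,k}(f)$ be the value of $N_j(H_k)$ in the system started at $i$, and put
\[
M_{i,k}:=\sum_{j=i+1}^kZ_{i,j,k}(f).
\]
These variables depend only on $\Pi_{i+1},\dots,\Pi_k$, and $Z_{i,j,k}(f)$ is non-decreasing in $k$. We identify $M_k$ with $M_{0,k}$.

\begin{prop}\label{prop:coupling}
Let $i\le i'<k$, and let $f,f'$ be weights with $f(j)/f(j-1)\le f'(j)/f'(j-1)$ for all $i'<j<k$. Then
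\[
Z_{i,j,k}(f)\ge Z_{i',j,k}(f')\qquad\text{for all }i'<j\le k .
\]
In particular, for any weights,
\begin{equation}\label{eq:super}
M_{i,k}\ge M_{i,m}+M_{m,k}\qquad\text{whenever }i<m<k .
\end{equation}
\end{prop}

\begin{proof}
The idea is to eliminate real time and express each clock $A_j$ in terms of the next one. For $j>i$, the function $A_j$ is continuous, vanishes on $[0,H_{j-1}]$, and then increases strictly to infinity. For $a>0$, let $t_j(a)$ be the unique time at which $A_j$ equals $a$. Define the non-decreasing functions
\[
G_j(a):=N_j(t_{j+1}(a))\ge1\quad(j\ge i),\qquad \psi_j(a):=A_j(t_{j+1}(a))>0\quad(j>i).
\]
Thus $G_i\equiv1$, and $G_j=\Pi_j\circ\psi_j$ for $j>i$. For $j>i$, the substitution $w=A_j(s)$ in~\eqref{eq:cox} has $\dd w=f(j-1)G_{j-1}(w)\,\dd s$, and gives
\begin{equation}\label{eq:Gamma}
\Gamma_j(a):=A_{j+1}(t_j(a))=\frac{f(j)}{f(j-1)}\int_0^a\frac{\Pi_j(w)}{G_{j-1}(w)}\,\dd w .
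\end{equation}
For $a>0$, the number $\psi_j(a)$ is the unique solution $x$ of $\Gamma_j(x)=a$.

Use primes for the system started at $i'$ with weights $f'$. We have $G_{i'}\ge1=G'_{i'}$. Suppose that $i'<j<k$ and $G_{j-1}\ge G'_{j-1}$. Then $\Gamma_j\le\Gamma_j'$ by~\eqref{eq:Gamma}, so $\psi_j\ge\psi_j'$, and hence $G_j\ge G_j'$. By induction, $\psi_j\ge\psi'_j$ for all $i'<j<k$. Since $A_k(H_k)=E_k$, for these $j$ we have
\[
N_j(H_k)=\Pi_j\big(\psi_j\circ\psi_{j+1}\circ\dots\circ\psi_{k-1}(E_k)\big),
\]
and the same formula holds in the primed system. All the maps are non-decreasing, so the first claim follows for $j<k$. For $j=k$ both sides equal $1$.

To obtain~\eqref{eq:super}, use $Z_{i,j,k}\ge Z_{i,j,m}$ for $j\le m$ and $Z_{i,j,k}\ge Z_{m,j,k}$ for $j>m$.
\end{proof}

In the explosive case, finitely many irregular weights may be ignored.

\begin{lemma}\label{lem:modify}
Suppose that $\sum_j1/f(j)<\infty$ and that $\tilde f(j)=f(j)$ for all $j\ge K$. Then the laws of $(T_n)_{n\in\N}$ under $f$ and $\tilde f$ have the same null sets.
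\end{lemma}

\begin{proof}
Fix $t>0$. The tree of generations $0,\dots,K$ evolves on $[0,t]$ as a Markov jump process, which makes finitely many jumps by~\eqref{eq:mean}. The same transitions have positive rates under $f$ and $\tilde f$, so the two laws of this process are equivalent. Given this process, the later generations have the same conditional law on $[0,t]$ in both cases. Hence the laws of the whole process on $[0,t]$ are equivalent. The process on $[0,t]$ determines the event $\{\tau_\infty\le t\}$ and, on that event, the sequence $(T_n)_{n\in\N}$. Since $\tau_\infty<\infty$ almost surely in both cases, we conclude by letting $t\to\infty$.
\end{proof}

\subsection{Exponential weights}\label{sec:expproof}

For $c>1$, write $Z_{i,j,k}(c)$ for the variables associated with $f(j)=c^j$, $j\in\Z$. By Proposition~\ref{prop:coupling}, the limits
\[
Z_{i,j,\infty}(c):=\lim_{k\to\infty}Z_{i,j,k}(c),\qquad Z_j^*(c):=\lim_{i\to-\infty}Z_{i,j,\infty}(c)
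\]
are increasing limits, and are non-increasing in $c$. Here $Z_{i,j,\infty}(c)$ counts the births in generation $j$ strictly before $\tau_\infty$. Multiplying the weights by a constant only rescales time. So $(Z_j^*(c))_{j\in\Z}$ is obtained by applying a fixed function to the shifts of the i.i.d.\ sequence $(\Pi_j)$, and is stationary and ergodic.

Set $\theta(c):=\E[Z_0^*(c)]$. By monotone convergence and shift invariance, $\theta(c)=\sup_m\E[Z_{0,m,\infty}(c)]$. Proposition~\ref{prop:key} thus gives
\begin{equation}\label{eq:thetaupper}
\limsup_{\delta\downarrow0}\ \delta\log\theta(\e^\delta)\le\frac12 .
\end{equation}
As $\theta$ is non-increasing, it is finite on all of $(1,\infty)$. Also $\theta(c)>1$, because $Z_{-1,0,1}(c)\ge2$ with probability $1/(1+c)$.

\begin{lemma}\label{lem:cut}
For every $c>1$ we have $\P(Z_0^*(c)=1)>0$.
\end{lemma}

\begin{proof}
It suffices to bound $\P(Z_{i,0,\infty}(c)=1)$ away from zero uniformly in $i\le-2$. Consider the system started at $i$, with the notation of the proof of Proposition~\ref{prop:coupling}. The function $G_{-1}$ depends only on $(\Pi_j)_{j<0}$, and $G_{-1}(E_0)=Z_{i,-1,0}(c)$. Hence $\E[G_{-1}(2)]\,\P(E_0\ge2)\le\theta(c)$. With $K:=2\e^2\theta(c)$, consider the independent events
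\[
\{G_{-1}(2)\le K\},\qquad\{\Pi_0(1)=\Pi_0(2)=1\},\qquad\Big\{\sum_{j\ge0}E_{j+1}c^{-j}<1/K\Big\}.
\]
The first has probability at least $1/2$. The other two have positive probabilities that do not depend on $i$.

On their intersection, $N_0=1$ on $[H_0,t_0(2)]$. Since $f(0)=1$, equation~\eqref{eq:Gamma} gives $t_0(2)-H_0=\Gamma_0(2)\ge1/K$. On the other hand, $\tau_\infty-H_0<1/K$ by~\eqref{eq:gaps}. So $Z_{i,0,\infty}(c)=1$.
\end{proof}

\begin{lemma}\label{lem:cont}
The function $\theta$ is continuous on $(1,\infty)$.
\end{lemma}

\begin{proof}
Fix $1<c_0<c$. We first show that, for each fixed $i<0$, the map $c'\mapsto Z_{i,0,\infty}(c')$ is almost surely constant in a neighbourhood of $c$.

Let $b_{j,q}$ be the $q$th birth time in generation $j$ of the system started at $i$. We have the locally finite sum $A_{j+1}(t)=f(j)\sum_q(t-b_{j,q})_+$, and $b_{j+1,q}$ is the unique time at which $A_{j+1}$ equals the $q$th point of $\Pi_{j+1}$. By induction on $j$, each $b_{j,q}$ is continuous in $c'$. By~\eqref{eq:gaps}, $H_k\to\tau_\infty$ uniformly in $c'\ge c_0$, so $\tau_\infty$ is continuous in $c'$ too.

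It is therefore enough to check that $\P(b_{0,q}=\tau_\infty)=0$ at the parameter $c$, for each $q\ge2$. Let $\tau'$ be the explosion time when $\Pi_0$ is replaced by $\min\{\Pi_0,q-1\}$. The two systems agree before time $b_{0,q}$. If $b_{0,q}=\tau_\infty$, then $\tau'=b_{0,q}$, and the $q$th point of $\Pi_0$ equals $A_0(\tau')$. But $A_0(\tau')$ is determined by the first $q-1$ points of $\Pi_0$ and the other Poisson processes. So this event has probability zero.

By Lemma~\ref{lem:cut} and ergodicity, almost surely there is $I<0$ with $Z_I^*(c_0)=1$. Then $Z_I^*(c')=1$ for all $c'\ge c_0$. In any system started at $i<I$ with such a parameter, $N_I=1$ on $[H_I,\tau_\infty)$. By~\eqref{eq:cox}, the later generations on this interval coincide, after a time shift, with those of the system started at $I$. Hence $Z_0^*(c')=Z_{I,0,\infty}(c')$ for all $c'\ge c_0$.

Since $I$ takes countably many values, $Z_0^*(c')\to Z_0^*(c)$ almost surely as $c'\to c$. These variables are dominated by the integrable variable $Z_0^*(c_0)$, so $\theta(c')\to\theta(c)$.
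\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:exp}}

\begin{proof}
Set $\nu:=1/\theta$. This function is continuous and non-decreasing, with values in $(0,1)$.

Let $f$ satisfy Assumption~\ref{ass:exp}, and fix $\eps\in(0,c-1)$. By Lemma~\ref{lem:modify}, we may assume that every ratio $f(j+1)/f(j)$ lies in $[c-\eps,c+\eps]$. For $L\in\N$ and $k\ge2L$, Proposition~\ref{prop:coupling} gives
\[
\sum_{j=L}^{k-L}Z_{j-L,j,j+L}(c+\eps)\le M_k\le\sum_{j=1}^kZ_j^*(c-\eps).
\]
Both sides are sums of stationary ergodic sequences. We apply Birkhoff's theorem and then let $L\to\infty$, obtaining
\[
\theta(c+\eps)\le\liminf_{k\to\infty}\frac{M_k}k\le\limsup_{k\to\infty}\frac{M_k}k\le\theta(c-\eps)\qquad\text{almost surely.}
\]
By Lemma~\ref{lem:cont}, $M_k/k\to\theta(c)$ almost surely. Then $D_n/n\to\nu(c)$ by~\eqref{eq:invert}.

For~\eqref{eq:nu}, take $f(j)=\e^{\delta j}$, with $\eps$ and $L$ as in Corollary~\ref{cor:lower}. Since $M_L\le\sum_{j=1}^LZ_j^*(\e^\delta)$, for small $\delta$ we have
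\[
\theta(\e^\delta)\ge\frac{\E[M_L]}L\ge\frac{\e^{(1/2-\eps)/\delta}}{2\lceil A/\delta\rceil}.
\]
Together with~\eqref{eq:thetaupper}, this shows that $\delta\log\theta(\e^\delta)\to1/2$.
\end{proof}

\subsection{Intermediate weights}\label{sec:interproof}

We compare with exponential weights for the upper bound, and cut the generations into independent blocks for the lower bound.

\subsubsection{Proof of Theorem~\ref{thm:inter}}

\begin{proof}
Since $\delta(k+1)\sim\delta(k)$, by~\eqref{eq:invert} it suffices to prove that
\begin{equation}\label{eq:goal}
\delta(k)\log(M_k/k)\to1/2\qquad\text{almost surely.}
\end{equation}
Fix $\eps\in(0,1/2)$.

\emph{Upper bound.} By the maximal ergodic inequality and~\eqref{eq:thetaupper}, for all large $q\in\N$,
\[
\P\Big(\sup_{k\in\N}\frac1k\sum_{j=1}^kZ_j^*(\e^{1/q})>\e^{(1/2+\eps)q}\Big)\le\theta(\e^{1/q})\,\e^{-(1/2+\eps)q}\le\e^{-\eps q/2}.
\]
Almost surely, this event occurs for only finitely many $q$.

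As $k\delta(k)\to\infty$, we have $\sum_j1/f(j)<\infty$. By Lemma~\ref{lem:modify}, we may assume that $\log(f(j+1)/f(j))\ge(1-\eps)\delta(j)$ for every $j$. Let $q_k:=\lceil1/((1-\eps)\delta(k))\rceil$. Since $\delta$ is non-increasing, $f(j+1)/f(j)\ge\e^{1/q_k}$ for all $j\le k$. Since $q_k\to\infty$, Proposition~\ref{prop:coupling} shows that almost surely, for all large $k$,
\[
M_k\le\sum_{j=1}^kZ_j^*(\e^{1/q_k})\le k\,\e^{(1/2+\eps)q_k}.
\]
So the upper limit in~\eqref{eq:goal} is at most $(1/2+\eps)/(1-\eps)$.

\emph{Lower bound.} Take $A,\eta,\sigma$ from Corollary~\ref{cor:lower}. By (R1) applied to $\delta$, there is $x\in(0,1)$ such that, for large $k$,
\[
\Big|\log\frac{f(j+1)}{f(j)}-\delta(k)\Big|\le\eta\,\delta(k)\qquad\text{for all }(1-x)k\le j\le k .
\]
Let $L:=\lceil A/\delta(k)\rceil$ and $J:=\lfloor xk/L\rfloor$. Both tend to infinity. By~\eqref{eq:super},
\[
M_k\ge\sum_{q=1}^JM_{k-qL,\,k-(q-1)L}.
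\]
The summands are independent. By Corollary~\ref{cor:lower}, each is smaller than $\e^{(1/2-\eps)/\delta(k)}$ with probability at most $\e^{-\sigma L}$. The probability that this happens for at least half of them is at most $2^J\e^{-\sigma LJ/2}$, which is at most $\e^{-\sigma xk/4}$ for large $k$. By the Borel--Cantelli lemma, almost surely, for all large $k$,
\[
\frac{M_k}k\ge\frac J{2k}\,\e^{(1/2-\eps)/\delta(k)}.
\]
Since $J/k\sim x\delta(k)/A$ and $\delta(k)\log\delta(k)\to0$, the lower limit in~\eqref{eq:goal} is at least $1/2-\eps$. Letting $\eps\downarrow0$ proves~\eqref{eq:goal}.
\end{proof}

\subsection{Regularly varying weights}\label{sec:rvproof}

We begin with the optimisation that produces $\kappa(\alpha)$. For $\alpha>0$ and $a\in(0,1]$, set
\[
g(a):=a^\alpha\int_a^1x^{-\alpha}\,\dd x,\qquad Y(a):=a+g(a),\qquad \Phi(a):=\int_a^{Y(a)}\alpha\log\frac xa\,\dd x .
\]
The functions $g$ and $Y$ extend continuously to $[0,1]$, with $g(0)=Y(0)=0$.

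\begin{lemma}\label{lem:opt}
For $\alpha>0$, the function $Y$ is an increasing bijection of $[0,1]$. The maximum of $\Phi$ equals $\kappa(\alpha)$ and is attained at a point $a_*\in(0,1)$.
\end{lemma}

\begin{proof}
We have $Y(1)=1$ and $Y'(a)=\alpha g(a)/a>0$ on $(0,1)$. Differentiation gives
\[
\Phi'(a)=\frac{\alpha g(a)}a\Big(\alpha\log\frac{Y(a)}a-1\Big),\qquad\text{where}\quad\frac{Y(a)}a=1+\int_1^{1/a}x^{-\alpha}\,\dd x .
\]
The ratio $Y(a)/a$ decreases strictly to $1$ as $a\uparrow1$. Its limit as $a\downarrow0$ is infinite if $\alpha\le1$, and is $\alpha/(\alpha-1)>\e^{1/\alpha}$ if $\alpha>1$. So $\Phi$ is maximal at the unique $a_*$ with $Y(a_*)=\e^{1/\alpha}a_*$, where
\[
\Phi(a_*)=a_*\big(\alpha-(\alpha-1)\e^{1/\alpha}\big).
\]
The equation for $a_*$ reads $a_*^{\alpha-1}=\alpha-(\alpha-1)\e^{1/\alpha}$ if $\alpha\ne1$, and $a_*=\e^{1-\e}$ if $\alpha=1$. In both cases $\Phi(a_*)=a_*^\alpha=\kappa(\alpha)$.
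\end{proof}

In this regime the first node of each generation supplies good enough deadlines. For $\eps\in(0,1)$ and $j\le k$, set
\begin{equation}\label{eq:rdef}
R_j:=\sum_{m=j}^{k-1}\frac1{\e f(m)},\qquad r_j:=(1+\eps)R_j+\eps\frac j{f(j)}+\eps\frac k{f(k)},
\end{equation}
suppressing the dependence on $k$.

\begin{lemma}\label{lem:Hupper}
Let $f$ be regularly varying with index $\alpha\ge0$, and let $\eps\in(0,1)$. Almost surely there is $i\in\N$ such that $H_k-H_j\le r_j$ whenever $i\le j\le k$.
\end{lemma}

\begin{proof}
Let $\eta\in(0,1)$ and $k_q:=\lceil(1+\eta)^q\rceil$. Apply Lemma~\ref{lem:growth}, with $z=1$ and $s=(1+\eta)/\e$, to the sub-tree of the first node in generation $k_q$. By the Borel--Cantelli lemma and (R1), almost surely, for all large $q$,
\[
H_{k_{q+1}}-H_{k_q}\le\frac{(1+\eta)(k_{q+1}-k_q)}{\e\min_{k_q\le m<k_{q+1}}f(m)}\le(1+\eta)^{\alpha+2}\sum_{m=k_q}^{k_{q+1}-1}\frac1{\e f(m)} .
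\]
Sum this over the blocks $[k_q,k_{q+1})$ that meet $[j,k)$. For large $j$, by (R1), the terms with $m\notin[j,k)$ contribute at most $C\eta\,(j/f(j)+k/f(k))$, where $C$ depends only on $\alpha$. It remains to choose $\eta$ small.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:rv}}

\begin{proof}
By~\eqref{eq:invert}, it suffices to show that $k^{-1}\log M_k\to\kappa(\alpha)$ almost surely.

\emph{Lower bound for $\alpha>0$.} Let $i:=\lceil a_*k\rceil$, $L:=k-i$ and $\varphi(x):=(1+(1-a_*)x/a_*)^\alpha$. By (R1), for any $\eta>0$ the weights $f(i+\cdot)$ satisfy~\eqref{eq:profile} when $k$ is large. A change of variables gives $x_\varphi=g(a_*)/(1-a_*)$ and $I(\varphi)=\Phi(a_*)/(1-a_*)$. By~\eqref{eq:super} we have $M_k\ge M_{i,k}$. Proposition~\ref{prop:lower} and the Borel--Cantelli lemma now give $\liminf_kk^{-1}\log M_k\ge\kappa(\alpha)$ almost surely.

\emph{Upper bound for $\alpha>0$.} Fix $\eps\in(0,1)$ and a deterministic $i\in\N$. Define $y_{i,m}$, for $i<m\le k$, using the deadlines~\eqref{eq:rdef}. Below, $C$ denotes constants depending only on $f$, and the $o(k)$ terms are uniform in $m$ and $j_0$.

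Let $F(j):=\max_{j'\le j}f(j')$, so that $F\ge f$, and $F\sim f$ by (R3). For $i\le j_0<m$ we apply Lemma~\ref{lem:tilt} with $\lambda_j:=\e F(\min\{j,j_0\})$. Summation by parts gives
\[
\sum_{j=i}^{m-1}(\lambda_j-\lambda_{j-1})R_j=\sum_{j=i}^{j_0-1}\frac{F(j)}{f(j)}+\sum_{j=j_0}^{k-1}\frac{F(j_0)}{f(j)}=k\,Y(j_0/k)+o(k).
\]
Indeed, the last sum is $kg(j_0/k)+o(k)$. This follows from (R1) when $j_0/k$ is bounded away from zero. When $j_0/k$ is small, both the sum and $kg(j_0/k)$ are small multiples of $k$, because $F(j_0)/f(j)\le C(j_0/j)^{\alpha/2}$ by (R2).

On a dyadic range $2^q\le j<2^{q+1}$, the increments of $\lambda$ sum to at most $\e F(2^{q+1})$, which is at most $C$ times the minimum of $f$ on that range. Therefore
\[
\sum_{j=i}^{m-1}(\lambda_j-\lambda_{j-1})\Big(\frac j{f(j)}+\frac k{f(k)}\Big)\le C\sum_{q:\,2^q\le k}2^q+\frac{\e F(k)}{f(k)}\,k\le Ck .
\]
Using $F\ge f$ in the logarithmic terms of Lemma~\ref{lem:tilt}, we arrive at
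\begin{equation}\label{eq:ypoly}
\log y_{i,m}\le k\,Y(j_0/k)-m+\sum_{j=j_0}^{m-1}\log\frac{f(j)}{f(j_0)}+C\eps k+o(k).
\end{equation}

Choose $x_0\in(0,1)$ such that $g\le\kappa(\alpha)$ on $[0,x_0]$. If $m\le x_0k$, take $j_0:=m-1$. The first three terms in~\eqref{eq:ypoly} then sum to at most $\kappa(\alpha)k$. If $m>x_0k$, take $a:=Y^{-1}(m/k)$, which is bounded away from zero, and $j_0:=\lfloor ak\rfloor-1$. By (R1), the three terms then sum to $k\Phi(a)+o(k)$. By Lemma~\ref{lem:opt}, in both cases
\begin{equation}\label{eq:yfinal}
\log y_{i,m}\le(\kappa(\alpha)+C\eps)k+o(k).
\end{equation}

Let $V_{i,k}$ count the nodes of generation at most $i$ born by time $k^2$, together with the nodes $v$ with $i<|v|\le k$ and $\cB(v_{|i})\le k^2$ that satisfy~\eqref{eq:deadlines} with $m=|v|$. By~\eqref{eq:mean} and~\eqref{eq:yfinal}, $\log\E[V_{i,k}]\le(\kappa(\alpha)+C\eps)k+o(k)$. Markov's inequality and the Borel--Cantelli lemma show that, almost surely, for every $i$,
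\[
\limsup_{k\to\infty}k^{-1}\log V_{i,k}\le\kappa(\alpha)+C\eps .
\]
As $\inf f>0$, the first-child line shows that $H_k\le k^2$ for all large $k$, almost surely. Take $i$ as in Lemma~\ref{lem:Hupper}. A node $v$ born by time $H_k$ satisfies $\cB(v)-\cB(v_{|j})\le H_k-H_j\le r_j$ for $i\le j<|v|$. Hence $M_k\le V_{i,k}$ for large $k$, and the upper bound follows as $\eps\downarrow0$.

\emph{The case $\alpha=0$.} Fix $\eps\in(0,1/2)$. By Lemma~\ref{lem:Hupper} and (R3), almost surely $H_k\le s_k:=(1/\e+3\eps)k/f(k)$ for large $k$. By (R1) and (R2), $\sum_{j<k}|\log(f(j)/f(k))|=o(k)$. So~\eqref{eq:mean} gives
\[
\sum_{m=0}^k\E[N_m(s_k)]\le\exp\big(s_kf(k)+o(k)\big).
\]
As before, it follows that $\limsup_kk^{-1}\log M_k\le1/\e+3\eps$ almost surely.

Conversely, let $i:=\lceil\eps k\rceil$ and $L:=k-i$, and consider the process with weights $f(i+\cdot)/f(i)$. These weights tend to $1$ uniformly on $\{0,\dots,L\}$. By~\eqref{eq:Hlower} with $\varphi\equiv1$, this process takes time at least $(1-\eps)L/\e$ to reach generation $L$. Let $b:=\lfloor(1-2\eps)L/\e\rfloor$. By Lemma~\ref{lem:growth} with $s=1$ and $z=\e^{1-\eps}$, at least $\e^{(1-\eps)b}$ nodes of generation $b$ are born before time $(1-\eps)L/\e$. Each of these two statements fails with probability exponentially small in $k$. Since $M_k\ge M_{i,k}$, almost surely
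\[
\liminf_{k\to\infty}k^{-1}\log M_k\ge(1-\eps)^2(1-2\eps)/\e .
\]
Letting $\eps\downarrow0$ completes the proof.
\end{proof}

\section{Proofs for applications of main results}\label{sec:exproofs}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
The first two rows are Theorem~\ref{thm:rv} with $\alpha=1$ and $\alpha=2$. For the remaining three families, Assumption~\ref{ass:inter} holds with $\delta(k)$ equal, for large $k$, to
\[
\frac{b(\log k)^{b-1}}k,\qquad bk^{b-1},\qquad\frac c{(\log k)^b},
\]
respectively. Theorem~\ref{thm:inter} states that, almost surely,
\begin{equation}\label{eq:solve}
\log n=\log D_n+\frac{1+o(1)}{2\delta(D_n)} .
\end{equation}
In the third, fourth and fifth rows the second term dominates. Thus $\log n$ is asymptotic to
\[
\frac{D_n}{2b(\log D_n)^{b-1}},\qquad\frac{D_n^{1-b}}{2b},\qquad\frac{(\log D_n)^b}{2c},
\]
respectively, and the claims follow by inversion. In the sixth row, \eqref{eq:solve} reads $\log n\sim(1+1/(2c))\log D_n$. In the last row the first term dominates, so $\log D_n\sim\log n$. Substituting this into the second term gives $\log(n/D_n)\sim(\log n)^b/(2c)$.
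\end{proof}

\begin{thebibliography}{99}

\bibitem{BPP}
M.~T. Barlow, R.~Pemantle and E.~A. Perkins.
Diffusion-limited aggregation on a tree.
\emph{Probab. Theory Related Fields}, 107:1--60, 1997.

\bibitem{Big}
J.~D. Biggins.
Chernoff's theorem in the branching random walk.
\emph{J. Appl. Probab.}, 14:630--636, 1977.

\bibitem{BGT}
N.~H. Bingham, C.~M. Goldie and J.~L. Teugels.
\emph{Regular variation}.
Cambridge University Press, 1989.

\bibitem{FZ}
M.~Fang and O.~Zeitouni.
Branching random walks in time inhomogeneous environments.
\emph{Electron. J. Probab.}, 17, no.~67, 2012.

\bibitem{IL}
T.~Iyer and B.~Lodewijks.
On the structure of genealogical trees associated with explosive Crump--Mode--Jagers branching processes.
arXiv:2311.14664, 2023.

\bibitem{Kam}
E.~Kammerer.
Depth profile of depth-weighted trees with bounded weights.
arXiv:2607.05366, 2026.

\bibitem{Kin}
J.~F.~C. Kingman.
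The first birth problem for an age-dependent branching process.
\emph{Ann. Probab.}, 3:790--801, 1975.

\bibitem{LMW}
K.~Leckey, D.~Mitsche and N.~Wormald.
The height of depth-weighted random recursive trees.
\emph{Random Structures Algorithms}, 56:851--866, 2020.

\bibitem{LLLM}
L.~Lichev, A.~Linker, B.~Lodewijks and D.~Mitsche.
On the depth of depth-weighted trees.
arXiv:2602.15709, 2026.

\bibitem{Lod}
B.~Lodewijks.
A star is born: Explosive Crump--Mode--Jagers branching processes.
arXiv:2411.18749, 2024.

\bibitem{Mal}
B.~Mallein.
Maximal displacement of a branching random walk in time-inhomogeneous environment.
\emph{Stochastic Process. Appl.}, 125:3958--4019, 2015.

\bibitem{OS}
R.~Oliveira and J.~Spencer.
Connectivity transitions in networks with super-linear preferential attachment.
\emph{Internet Math.}, 2:121--163, 2005.

\bibitem{Pit}
B.~Pittel.
Note on the heights of random recursive trees and random $m$-ary search trees.
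\emph{Random Structures Algorithms}, 5:337--347, 1994.

\end{thebibliography}

\end{document}
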